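\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\<{\langle} \def\>{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Secrecy capacity of keyed coherent-state communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much data a short secret key can hide in coherent states
from an attacker who makes an arbitrary joint measurement. With $N$ photons
per mode, and transmissivities $T_B$ to the receiver and $T_E$ to the
attacker, the answer is $g(T_BN)-\ln(1+T_EN)$ nats per mode if $T_B\ge T_E$,
where $g$ is the thermal entropy, and zero otherwise. A key of $O(\sqrt n)$
bits suffices for $n$ modes and is itself hidden. The capacity of the phase
constellation of the $\alpha\eta$ cipher is also found. For many phases and
mesoscopic energy it approaches at least $0.44$ bit per pulse, even when the
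attacker's copy of the light is as good as the receiver's.
\end{abstract}

\maketitle

A classical cipher cannot leave an eavesdropper with more uncertainty about
the data than there is in the key \cite{shannon}. Barbosa, Corndorf, Kumar,
and Yuen \cite{bcky} proposed to escape this limit with ordinary laser light.
In their $\alpha\eta$ cipher, the sender (Alice) uses a short key to place
each data bit on a ring of $M$ coherent states. The receiver (Bob) uses the
key to choose his measurement, while the attacker (Eve) must measure without
it. They showed that Eve's bit error tends to $1/2$ with growing $M$ if she
attacks each pulse separately, and left the analysis of collective attacks
aside. Such ciphers have since been developed \cite{kcq,nair}, attacked
\cite{attacks}, and widely implemented \cite{review}. Here we find the exact
rate at which keyed coherent states can conceal data from {\em every} joint
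measurement.

The strongest earlier results come from quantum data locking, in which a very
short key hides a long message carried by suitable finite-dimensional states
\cite{dhlst,fhs}. Guha {\em et al.} \cite{guha} defined the locking capacity
of a channel, allowing a key that is sublinear in the block length. For
coherent states of mean photon number $N$ and an attacker with a full copy,
they proved the upper bound $g(N)-\ln(1+N)$, where
\[
g(x)=(x+1)\ln(x+1)-x\ln x .
\]
They gave a similar bound for an attacker who collects the light lost from
the line. Winter \cite{winter} showed that locking can outperform private
communication on certain finite-dimensional channels. Lupo and Lloyd
\cite{lupo} obtained locking with coherent states, but with a key of linear
length, replenished on the assumption that Eve measures each block before the
next is sent. To our knowledge, no coherent-state cipher with a sublinear key
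has been shown to hide data at a positive rate from a full copy, and the
capacity was not known.

We allow the following ciphers. The data $X$ and the key $K$ are independent
and uniform on finite sets $\mathcal X$ and $\mathcal K$. From these, and from
private randomness, Alice chooses amplitudes $\alpha\in\mathbb C^n$ and sends
the $n$-mode coherent state $|\alpha\>$. Bob receives $|\sqrt{T_B}\alpha\>$
and Eve receives $|\sqrt{T_E}\alpha\>$, with $0<T_B,T_E\le1$. As in
Ref.~\cite{bcky}, Eve may be granted a full copy, $T_E=1$. Collecting the lost
light corresponds to $T_E=1-T_B$. The cipher has {\em error} $\epsilon$ if Bob,
knowing $K$, misidentifies $X$ with probability at most $\epsilon$, and if the
outcome $Y$ of every POVM on Eve's $n$ modes satisfies
\begin{equation}\label{sec}
\tfrac12\|P_{XKY}-P_XP_KP_Y\|_1\le\epsilon .
\end{equation}
This is the averaged locking criterion \cite{winter}, extended to cover the
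key. Eve knows the code and has unlimited computing power. Entropies $H$,
classical or quantum, are in nats.

Two alphabets are treated together. The {\em free alphabet} has only the
constraint $\E|\alpha|^2\le nN$. Its reference ensemble is the circular
Gaussian of variance $N$, and we put
\[
\chi(T)=g(TN),\qquad I(T)=\ln(1+TN).
\]
The {\em ring} of Ref.~\cite{bcky} restricts each amplitude to the values
$\sqrt N e^{2\pi il/M}$, $M\ge2$, and its reference ensemble is uniform. Here
$\chi(T)$ is the entropy of the average state after attenuation by $T$, which
is the entropy of a Poisson variable of mean $TN$ reduced modulo $M$. The
quantity $I(T)$ is the accessible information of the $M$ attenuated states.
Write $\chi_B=\chi(T_B)$, $\chi_E=\chi(T_E)$, and $I_E=I(T_E)$. Constants may
depend on $N,M,T_B,T_E$. For either alphabet we prove three statements.

(A) {\em There is a constant $c$ such that, for $n\ge2$ and $1\le\ell\le n$,
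some cipher of error $e^{-\ell}$ has}
\begin{align}
H(X)&\ge n(\chi_B-I_E)-c\sqrt{n\ell},\label{rate}\\
H(K)&\le\max\{0,\;n(\chi_E-\chi_B)+c\sqrt{n\ell}\}.\label{key}
\end{align}

(B) {\em If $T_B\ge T_E$, $H(K)=o(n)$, and Bob's error tends to zero, then Eve
has a measurement with $H(X|Y)\le n(\chi_B-I_E)+o(n)$.}

(C) {\em If $T_B<T_E$, $H(K)=o(n)$, and Bob's error tends to zero, then Eve
has a measurement with $H(X|Y)=o(n)$.}

By continuity of entropy, Eq.~(\ref{sec}) implies
$H(X|Y)\ge(1-\epsilon)H(X)-\ln2$. Also $\chi_E\le\chi_B$ when $T_E\le T_B$.
The largest rate $H(X)/n$ attainable with sublinear key and vanishing error is
therefore
\begin{equation}\label{cap}
C=\begin{cases}\chi(T_B)-I(T_E), & T_B\ge T_E,\\ 0, & T_B<T_E.\end{cases}
\end{equation}
For the free alphabet with $T_B=T_E=1$ this attains the bound of
Ref.~\cite{guha}, which tends to $\log_2e\simeq1.44$ bits per mode at high
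energy. For $T_B>T_E$ it exceeds the wiretap rate $g(T_BN)-g(T_EN)$
\cite{gse}, and Eq.~(\ref{key}) shows that the free alphabet then needs no key
at all.

The cipher behind (A) is a random code. Let $w=(x,k)$ range over
$G=|\mathcal X||\mathcal K|$ values. For each $w$, draw $L$ codewords
$\alpha(w,s)$, $s=1,\dots,L$, with all entries independent and taken from the
reference ensemble. Alice picks $s$ at random and sends $|\alpha(w,s)\>$.
There are $J=GL$ codewords in all. The classical rule for hiding $w$ is that
$\ln L$ should exceed Eve's information \cite{wyner}. The difficulty is that
Eve chooses her measurement after seeing the code. We will show that
$\ln L\simeq nI_E$ is still enough, provided that $\ln J$ exceeds $n\chi_E$.

We first bound what any measurement can learn about the reference ensemble.
Let $\psi$ be Eve's random single-mode state and let $1<p\le2$. We claim that
there is an operator $\omega\ge0$ such that, for all vectors $v$,
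\begin{gather}
\big(\E|\<v|\psi\>|^{2p}\big)^{1/p}\le\<v|\omega|v\>,\label{mom}\\
I_p\equiv\frac{p}{p-1}\ln\Tr\omega\le I_E+O(p-1).\label{Ip}
\end{gather}
For the Gaussian ensemble, put $x=T_EN$ and $u=px/(1+px)$. The number operator
$\hat n$ obeys $u^{\hat n/2}|\beta\>=e^{-(1-u)|\beta|^2/2}|\sqrt u\beta\>$.
Lieb's inequality \cite{lieb} states that
$\int|\<v|\beta\>|^{2p}d^2\beta/\pi\le\|v\|^{2p}/p$. Together they give
\[
\E|\<v|\psi\>|^{2p}=\frac ux\int|\<v|u^{\hat n/2}|\beta\>|^{2p}
\frac{d^2\beta}{\pi}\le\frac{\<v|u^{\hat n}|v\>^p}{1+px}.
\]
Thus $\omega=(1+px)^{-1/p}u^{\hat n}$ works, with $I_p=\ln(1+px)$.

For the ring, work on the span of the $M$ states. For $A\ge0$, let $\Psi(A)$
be the supremum of $\sum_y(\E\<\psi|A_y|\psi\>^p)^{1/p}$ over finite
decompositions $A=\sum_yA_y$ with $A_y\ge0$. This function is finite,
homogeneous, and superadditive, hence concave. Its supporting hyperplane at the
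identity gives $\omega$ with $\Psi(A)\le\Tr\omega A$ and $\Tr\omega=\Psi(1)$,
which implies Eq.~(\ref{mom}). Moreover, $\Psi(1)$ is the supremum over POVMs
of $\sum_yP(y)\|f_y\|_p$, where $f_y(l)=P(y|l)/P(y)$ and $\|f\|_p=(\E
f^p)^{1/p}$. Since $0\le f_y\le M$ and $\E f_y=1$, we have uniformly
\[
\|f_y\|_p=1+(p-1)\,\E f_y\ln f_y+O\big((p-1)^2\big).
\]
The average of $\E f_y\ln f_y$ over $y$ is the mutual information, so
Eq.~(\ref{Ip}) follows.

Equation (\ref{mom}) extends to $n$ modes with $\omega^{\otimes n}$, in the
manner of the additivity results of Refs.~\cite{king,winter}. By the triangle
inequality it gives $\|\<\psi|A|\psi\>\|_p\le\Tr\omega A$ for every $A\ge0$.
Apply this to the last mode with the other states held fixed, then to the
preceding mode, and so on.

From now on $\psi$ denotes Eve's $n$-mode state and $\sigma=\E|\psi\>\<\psi|$.
Fix $d\ge e$ with $J\ge d\ln d$, and fix $\tau\ge1$. Let $\Pi$ project onto the
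eigenvalues of $\sigma$ that are at least $1/d$, and put
$\epsilon_0=\Tr\sigma(1-\Pi)$. Let $\epsilon_E$ be the supremum of the left
side of Eq.~(\ref{sec}) over all POVMs. The key estimate is that, on average
over the code,
\begin{equation}\label{oneshot}
\frac{\E\epsilon_E}{2}\le3\sqrt{\epsilon_0}
+\Big(\frac{e^{nI_p}}{\tau}\Big)^{1-\frac1p}
+4\sqrt{\frac{d\ln d}{J}}+3\sqrt{\frac\tau L}.
\end{equation}

To prove it, define $\xi=\sigma^{-1/2}\Pi\psi$. The rank of $\Pi$ is at most
$d$, $\|\xi\|^2\le d$, and $\E|\xi\>\<\xi|=\Pi$. For a unit vector $\phi$ in
the range of $\Pi$, put $f_\phi=|\<\phi|\xi\>|^2$, so that $\E f_\phi=1$. Write
$f_\phi(w,s)$ for its value on a codeword.

It suffices to treat POVMs $\{\Lambda_y\}$ with finitely many outcomes. Compare
the true distribution $P(w,y)$ with the product $Q(w,y)=\Tr(\sigma\Lambda_y)/G$.
The left side of Eq.~(\ref{sec}) is at most $2\sum(Q-P)_+$. Replacing each
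codeword state $\psi_j$ by $\Pi\psi_j$ changes $P$ by at most $2\epsilon_1$ in
$\|\cdot\|_1$, where $\epsilon_1=J^{-1}\sum_j\|(1-\Pi)\psi_j\|$ and
$\E\epsilon_1\le\sqrt{\epsilon_0}$. Replacing $\sigma$ by $\Pi\sigma$ removes
mass $\epsilon_0$ from $Q$. Now only the operators $\Pi\Lambda_y\Pi$ matter,
and splitting them into rank-one pieces $|v_y\>\<v_y|$ cannot decrease
$\sum(Q-P)_+$. Put $q_y=\<v_y|\sigma|v_y\>$ and
$\phi_y=\sigma^{1/2}v_y/\sqrt{q_y}$. Then $\sum_yq_y\le1$ and
$|\<v_y|\psi\>|^2=q_yf_{\phi_y}$. Hence
\[
\sum(Q-P)_+\le\epsilon_0+2\epsilon_1+\sum_yq_y\Delta(\phi_y),
\]
where, with $\mathcal A$ running over all sets of values of $w$,
\[
\Delta(\phi)=\max_{\mathcal A}\frac1J\sum_{w\in\mathcal A}\sum_s
\big[1-f_\phi(w,s)\big].
\]

Truncate by setting $h_\phi=\min(f_\phi,\tau)$. Since
$1-f_\phi\le\E(f_\phi-\tau)_++\E h_\phi-h_\phi$, we have
\begin{gather*}
\Delta(\phi)\le\E(f_\phi-\tau)_++J^{-1}\max_{\mathcal A}U_{\mathcal A},\\
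U_{\mathcal A}=\sup_\phi\sum_{w\in\mathcal A}\sum_s
\big[\E h_\phi-h_\phi(w,s)\big].
\end{gather*}
The first term does not depend on the code. The inequalities of H\"older and
Markov bound it by $\|f_\phi\|_p\,\tau^{-(1-1/p)}$. By the $n$-mode form of
Eq.~(\ref{mom}),
\[
\sum_yq_y\|f_{\phi_y}\|_p\le\sum_y\<v_y|\omega^{\otimes n}|v_y\>
\le e^{(1-1/p)nI_p}.
\]
This accounts for the second term of Eq.~(\ref{oneshot}).

The variables $U_{\mathcal A}$ do not depend on the POVM. Let $b_j$ be
independent random signs, where $j$ runs over the codewords in
$U_{\mathcal A}$. Symmetrization gives
$\E U_{\mathcal A}\le2\E\sup_\phi\sum_jb_jh_\phi(j)$. The contraction principle
\cite{lt} says that such an expected supremum cannot increase when a
$1$-Lipschitz function is applied to each term. As $\min(\cdot,\tau)$ is
$1$-Lipschitz,
\[
\E U_{\mathcal A}\le2\,\E\lambda_{\max}\Big(\sum_jb_j|\xi_j\>\<\xi_j|\Big).
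\]
For $0<t\le1/d$, on the range of $\Pi$,
\[
\E e^{tb|\xi\>\<\xi|}\le1+\frac{\cosh td-1}{d}\le e^{t^2d}.
\]
Repeated use of the Golden--Thompson inequality, as in Ref.~\cite{aw}, then
gives $\E e^{t\lambda_{\max}}\le de^{Jt^2d}$. Jensen's inequality with
$t^2=\ln d/(Jd)$ yields $\E U_{\mathcal A}\le4\sqrt{Jd\ln d}$.

The maximum over $\mathcal A$ is controlled by Bousquet's inequality
\cite{bousquet}. It concerns the supremum $U$ of a countable family of sums of
$m$ independent, identically distributed terms, each of mean zero, at most $1$,
and of variance at most $\tau$. It states that, for $\lambda\ge0$,
\[
\ln\E e^{\lambda(U-\E U)}\le(m\tau+2\E U)(e^\lambda-1-\lambda).
\]
It applies here, with $\phi$ in a countable dense set, because
$\E h_\phi-h_\phi\le1$ and $\E h_\phi^2\le\tau$. Since $U_{\mathcal A}\le J$,
the right side is at most $3J\tau\lambda^2$ for $\lambda\le1$. There are $2^G$
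sets $\mathcal A$, so
\[
\E\max_{\mathcal A}(U_{\mathcal A}-\E U_{\mathcal A})
\le\frac{G\ln2}{\lambda}+3J\tau\lambda\le3J\sqrt{\frac\tau L}
\]
for $\lambda=1/(2\sqrt{L\tau})$. This completes the proof of
Eq.~(\ref{oneshot}).

Bob knows $k$ and has to distinguish only $|\mathcal X|L$ codewords. Let
$\Gamma=c_1\sqrt{n\ell}$. Let $\Pi'$ project onto the eigenvalues of his average
state that are at most $e^{-n\chi_B+\Gamma}$, and let $\epsilon_0'$ be the
weight outside $\Pi'$. He uses the square-root measurement built from
$A_j=\Pi'|\psi_j'\>\<\psi_j'|\Pi'$, where $\psi_j'$ are his states for this key.
With $\Sigma=\sum_jA_j$, the Hayashi--Nagaoka inequality \cite{hn} reads
\[
1-\Sigma^{-1/2}A_j\Sigma^{-1/2}\le2(1-A_j)+4(\Sigma-A_j).
\]
His mean error is therefore at most
\begin{equation}\label{bob}
4\epsilon_0'+4|\mathcal X|L\,e^{-n\chi_B+\Gamma}.
\end{equation}

It remains to choose the parameters. Take $p=1+\sqrt{\ell/n}$, so that
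$nI_p\le nI_E+\Gamma$ for large $c_1$, and set
\begin{gather*}
d=e^{n\chi_E+\Gamma},\quad\tau=e^{nI_p+\Gamma},\quad
L=\lceil e^{nI_E+3\Gamma}\rceil,\\
|\mathcal X|=\Big\lfloor\frac{e^{n\chi_B-2\Gamma}}{L}\Big\rfloor,\qquad
|\mathcal K|=\Big\lceil\frac{e^{n\chi_E+2\Gamma}}{|\mathcal X|L}\Big\rceil.
\end{gather*}
(If this gives $|\mathcal X|=0$, the trivial cipher satisfies (A) for large
$c$.) Draw an eigenvalue of either average state with probability equal to its
size. Its negative logarithm is a sum of $n$ independent variables with
exponential tails and mean $\chi_E$ or $\chi_B$. Bernstein's inequality thus
makes $\sqrt{\epsilon_0}$ and $\epsilon_0'$ smaller than $e^{-\ell}/100$ once
$c_1$ is large. The same holds for every other term in Eqs.~(\ref{oneshot}) and
(\ref{bob}), because $\Gamma(1-1/p)\ge c_1\ell/2$, $J\ge e^\Gamma d$, and
$L\ge e^\Gamma\tau$. By Markov's inequality, the code has error $e^{-\ell}$
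with probability at least $1/2$.

For the free alphabet we draw the entries with variance $N(1-1/n)$. This
changes $n\chi$ and $nI$ by $O(1)$, and by Chebyshev's inequality the code
violates the energy constraint with probability at most $n/J<1/2$. Hence a
cipher satisfying Eqs.~(\ref{rate}) and (\ref{key}) exists, and (A) is proved.

We turn to the attacks. Denote Bob's modes by $B$ and put $W=(X,K)$. Holevo's
bound \cite{holevo} and Fano's inequality give $H(X)=O(n)$ and
$H(X|BK)=o(n)$. With a sublinear key,
\begin{equation}\label{fano}
H(W|B)\le H(K)+H(X|BK)=o(n).
\end{equation}
We may assume that $\alpha$ takes finitely many values. Rounding it toward zero
changes the states arbitrarily little in trace norm, and does not raise the
energy.

Statement (B) extends the converse of Ref.~\cite{guha} to randomized encoders
and to the ring. Eve measures the modes one by one. For the free alphabet she
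heterodynes. For the ring she applies a recorded random rotation by a multiple
of $2\pi/M$, followed by a POVM attaining $I_E$. Since $T_B\ge T_E$, her outcome
can be simulated from $B$. Thus $I(\alpha;B|W)\ge I(\alpha;Y|W)$, and
\begin{align*}
H(X|Y)&\le H(W|B)+I(W;B)-I(W;Y)\\
&\le o(n)+I(\alpha;B)-I(\alpha;Y).
\end{align*}
Let $\sigma_1$ and $Q_1$ be Bob's single-mode state and Eve's single-mode
outcome distribution under the reference ensemble. In terms of the relative
entropy $D$, define
\[
\kappa(\alpha_i)=D(\psi'_{\alpha_i}\|\sigma_1)-D(P_{Y|\alpha_i}\|Q_1).
\]
Then $I(\alpha;B)-I(\alpha;Y)$ equals $\sum_i\E\kappa(\alpha_i)$ minus
$D(\rho_B\|\sigma_1^{\otimes n})-D(P_Y\|Q_1^{\otimes n})$, and the latter
difference is nonnegative by data processing. On the ring, symmetry gives
$\kappa=\chi_B-I_E$ identically. For the free alphabet, $\kappa$ equals
$\chi_B-I_E$ plus
\[
(|\alpha_i|^2-N)\Big[T_B\ln\Big(1+\frac1{T_BN}\Big)-\frac{T_E}{1+T_EN}\Big].
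\]
The bracket is nonnegative because $\ln(1+1/x)\ge1/(1+x)$ and $T_B\ge T_E$. The
energy constraint now gives (B).

Statement (C) requires a joint attack, since mode-by-mode detection can miss a
constant fraction of what Bob decodes. The idea is to read the slope of the
information as a function of transmissivity, as is done for classical Gaussian
channels \cite{gsv}. Where the slope is small, Eve has a measurement that
hardly disturbs the light. Let $B_T$ denote modes prepared in
$|\beta\>=|\sqrt T\alpha\>$, and let $Z$ be any finite random variable jointly
distributed with $\alpha$. We will establish the following.

(D) {\em Fix $T$ and $\delta>0$ with $Te^\delta\le1$, and suppose that
$H(Z|B_T)=o(n)$. Then for some $T^*\in[T,Te^\delta]$ there is a measurement on
$B_{T^*}$ whose outcome $Z'$ has the same distribution as $Z$ and satisfies
$H(Z'|B_{T^*})=o(n)$. In this last expression, $B_{T^*}$ is a fresh copy
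prepared from the same $\alpha$.}

At a given transmissivity, put $\rho_z=\E[1_{Z=z}|\beta\>\<\beta|]$ and
$\rho=\sum_z\rho_z$. For $\lambda>0$, minimize over bounded operators $R_z$ to
define
\[
\Phi_\lambda=\min\sum_z\Tr\big[\rho_z(1-R_z)(1-R_z)^\dagger
+\lambda\rho R_z^\dagger R_z\big].
\]
Let $\mu_i,|i\>$ be the eigenvalues and eigenvectors of $\rho_z$, let
$\nu_j,|j\>$ be those of $\rho$, and put $c_{ij}=\<i|j\>$. The summand is
$\sum_{ij}[\mu_i|c_{ij}-R_{ij}|^2+\lambda\nu_j|R_{ij}|^2]$, so a minimizer is
\[
R_z(\lambda)=\sum_{\mu_i,\nu_j>0}\frac{\mu_ic_{ij}}{\mu_i+\lambda\nu_j}\,|i\>\<j| .
\]
The minimum is $\sum_{z,i,j}\mu_i|c_{ij}|^2\lambda/(\lambda+\mu_i/\nu_j)$.
Integrating it gives Kosaki's formula \cite{kosaki} in the form
\begin{equation}\label{kos}
H(Z|B_T)=\int_0^\infty\Big[\frac{\Phi_\lambda(T)}{\lambda}-\frac1{1+\lambda}\Big]d\lambda .
\end{equation}

These minimizers are the Kraus operators of a measurement:
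\begin{equation}\label{kraus}
\sum_z\int_0^\infty\! R_z^\dagger R_z\,d\lambda=1,\qquad
\int_0^\infty\! R_z\rho R_z^\dagger\,d\lambda=\rho_z ,
\end{equation}
where $1$ is the identity on the support of $\rho$. For the first relation,
substitute $\lambda=\mu_iu$ in the $(j,j')$ element and use
$\sum_{z,i}\mu_i\bar c_{ij}c_{ij'}=\nu_j\delta_{jj'}$. For the second,
substitute $\lambda=u/\nu_j$ in the $(i,i')$ element and use
$\sum_jc_{ij}\bar c_{i'j}=\delta_{ii'}$. The remaining integrals are
$\int(1+u\nu_j)^{-2}du=1/\nu_j$ and $\int(\mu_i+u)^{-2}du=1/\mu_i$. The POVM is
the decoder of Beigi and Tomamichel \cite{bt}, which is related to the
universal recovery map \cite{junge}. Call the outcome $Z'$, discarding
$\lambda$. By Eq.~(\ref{kraus}), $Z'$ and the measured modes have exactly the
same joint state as $Z$ and $B_T$.

To bound the disturbance, compare $T$ with $T/t$ for $t<1$. Let $V$ be the
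beam-splitter isometry
$V|\beta'\>=|\sqrt t\beta'\>|\sqrt{1-t}\beta'\>$, with
$\beta'=\beta/\sqrt t$. Use $\tilde R_z=V^\dagger(R_z\otimes1)V$ as trial
operators in $\Phi_\lambda(T/t)$. Since $V^\dagger$ is a contraction,
$\|(1-\tilde R_z)^\dagger|\beta'\>\|\le\|(1-R_z)^\dagger|\beta\>\|$. For the
other term there is an exact formula,
\[
\|\tilde R_z|\beta'\>\|^2=\<\beta|R_z^\dagger\,t^{\hat m}R_z|\beta\>,
\]
where $\hat m=\sum_i(a_i-\beta_i)^\dagger(a_i-\beta_i)$. To see this, displace
all the coherent states to the vacuum, and note that $V^\dagger$ maps
$|v\>|0\>$ to $t^{\hat n/2}|v\>$. Subtracting the two instances of
Eq.~(\ref{kos}) gives
\begin{equation}\label{slope}
H(Z|B_T)-H(Z|B_{T/t})\ge\E\<1-t^{\hat m}\>,
\end{equation}
where $\<\cdot\>$ refers to the state after the measurement, given $\alpha$.

Now take $t=e^{-\delta/n}$. In one of the $n$ steps from $T$ to $Te^\delta$,
the entropy drops by at most $H(Z|B_T)/n$. Let $T^*$ be the start of that step,
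and use the measurement (\ref{kraus}) at $T^*$. Let $p_i$ be the probability,
averaged over $\alpha$, that mode $i$ would afterwards be found outside
$|\beta_i\>$. The number $m'$ of such modes is at most $\min(\hat m,n)$, and
$1-t^{m'}\ge(1-e^{-\delta})m'/n$ by concavity. Equation (\ref{slope}) therefore
yields
\begin{equation}\label{few}
\sum_ip_i\le\frac{H(Z|B_T)}{1-e^{-\delta}}=o(n).
\end{equation}

We pass from the measured modes to fresh ones a single mode at a time, as in
Ref.~\cite{ls}. Let $\Omega_i$ be the state, averaged over $\alpha$, that
consists of $Z'$, the measured modes $1,\dots,i$, and fresh modes
$i+1,\dots,n$. The conditional entropy of $Z'$ given all the modes is
$H(Z|B_{T^*})=o(n)$ in $\Omega_n$. We need its value in $\Omega_0$.

Denote mode $i$ by $A$ and the remaining modes by $A^c$. Suppose that a state
$\Omega$ has weight $1-q$ on $P=|\beta_i\>\<\beta_i|$. Since
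$\Tr_A\Omega\otimes P\ge P\Omega P$, the root fidelity between $\Omega$ and
$\Tr_A\Omega\otimes P$ is at least $1-q$. Their trace distance is thus at most
$\sqrt{2q}$. Averaging over $\alpha$ gives
$\frac12\|\Omega_i-\Omega_{i-1}\|_1\le\sqrt{2p_i}$. These two states agree on
$Z'A^c$. By Eq.~(\ref{kraus}), they also give $A$ the same mean photon number
$N_i$, with $\sum_iN_i\le nN$. In the identity
\[
H(Z'|AA^c)=H(Z'|A^c)+H(A|A^cZ')-H(A|A^c),
\]
only the last two terms can change, and each has modulus at most $g(N_i)$.

We use Winter's continuity theorem \cite{cont}. For each $N_0$ there is a
function $\gamma_{N_0}(x)$, tending to zero with $x$, with the following
property. If two states are within trace distance $x$, and both have at most
$N_0$ photons on average in a mode $A$, then their entropies of $A$ conditioned
on any other system differ by at most $\gamma_{N_0}(x)$. Fix $N_0$ and $q>0$.
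\begin{itemize}
\item Modes with $N_i>N_0$ contribute at most $4nNg(N_0)/N_0$ in total, because
$g(x)/x$ decreases.
\item Of the rest, those with $p_i>q$ number $o(n)$ by Eq.~(\ref{few}), and
each contributes at most $4g(N_0)$.
\item Each remaining mode contributes at most $2\gamma_{N_0}(\sqrt{2q})$.
\end{itemize}
Letting $n\to\infty$, then $q\to0$, then $N_0\to\infty$ shows that the total
change is $o(n)$. This proves (D).

One use of (D) is not enough, since $Z'$ may reflect Alice's private
randomness and say little about $X$. We therefore iterate until nothing new
appears. Fix an integer $r$, and put $\delta=r^{-1}\ln(T_E/T_B)$ and
$T_j=T_Be^{j\delta}$. Start from $Z_0=W$, for which Eq.~(\ref{fano}) gives
$H(Z_0|B_{T_0})=o(n)$. Given $Z_j$, let $Z_j'$ be the outcome of the measurement
in (D), made on an imagined separate copy of the light, and set
$Z_{j+1}=(Z_j,Z_j')$. Subadditivity and data processing give
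$H(Z_{j+1}|B_{T_{j+1}})=o(n)$. After $r$ steps, Holevo's bound gives
\[
\sum_{j<r}H(Z_j'|Z_j)\le H(Z_r)\le ng(N)+o(n).
\]
Choose $j$ for which the summand is smallest. Because $Z_j$ and $Z_j'$ have the
same entropy,
\[
H(X|Z_j')\le H(Z_j|Z_j')=H(Z_j'|Z_j)\le\frac{ng(N)}{r}+o(n).
\]
The imagined copies serve only to define this one measurement. Eve attenuates
her single real copy to the required $T^*\le T_E$ and performs it. Her outcome
has the same joint distribution with $X$ as $Z_j'$. As $r$ is arbitrary, (C)
follows, and with it Eq.~(\ref{cap}).

As an illustration, take the ring with $T_B=T_E=T$, so that Bob's only
advantage is the key, and put $\bar n=TN$. The states do not commute, so
Holevo's inequality is strict \cite{holevo}. Hence $C>0$ for {\em every}
$M\ge2$ and $\bar n>0$. In the mesoscopic regime an explicit bound follows from
the relation between Shannon and Fisher information \cite{gorecki}.

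First let the phase $\theta$ be uniform on the circle. Any POVM has Fisher
information at most $4\bar n$ about it \cite{bc}. Write
$\theta=\theta_0+v\bmod2\pi$, with $\theta_0$ uniform and $v$ independent, of
density $\cos^2(v/2)/\pi$ on $[-\pi,\pi]$. This density has Fisher information
$1$, so the density of $v$ given $(Y,\theta_0)$ has mean Fisher information at
most $4\bar n+1$. Stam's inequality \cite{stam} bounds the entropy of a density
with Fisher information $F$ below by $\frac12\ln(2\pi e/F)$. With Jensen's
inequality, the differential entropies satisfy
\[
h(\theta|Y)\ge h(v|Y,\theta_0)\ge\tfrac12\ln\frac{2\pi e}{4\bar n+1}.
\]
Rounding $\theta$ to the nearest of the $M$ phases moves the state by at most
$\zeta=\pi\sqrt{\bar n}/(2M)$ in mean trace distance. For $\zeta\le1/2$,
coupling the two outcomes shows that the information about $l$ changes by at
most $\zeta\ln M+h_2(\zeta)$, where $h_2$ is the binary entropy. Reducing a
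Poisson variable modulo $M$ lowers its entropy $H_P(\bar n)$ by at most
$g(\bar n/M)$, which bounds the entropy of the integer quotient. Therefore
\begin{align}
C\ge{}&H_P(\bar n)-\tfrac12\ln\frac{2\pi(4\bar n+1)}{e}\nonumber\\
&-g(\bar n/M)-\zeta\ln M-h_2(\zeta).\label{ring}
\end{align}
The second line vanishes as $M\to\infty$. Since
$H_P(\bar n)=\frac12\ln(2\pi e\bar n)+O(1/\bar n)$ \cite{evans}, the first line
is $\ln(e/2)-O(1/\bar n)$, which tends to $0.44$ bit per pulse.

The result also bears on loss and amplification. Reference \cite{bcky} argued
that a line with amplifiers is safe once the signal is secure at the source.
Statement (C) shows that this cannot hold information-theoretically with a
sublinear key. If Eve has a full copy and the line begins with any fixed loss,
she can learn all but $o(n)$ bits of data that Bob decodes reliably, whatever
devices follow. This says nothing against computational security, since her
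measurement may be very hard to perform.

A longer key, however, is not used up. Statement (A) holds for $T_B<T_E$ as
well, and by Eq.~(\ref{sec}) the key remains nearly independent of the data and
of Eve's record. If she must measure each block before the next is sent, the
triangle inequality shows that one key serves $m$ blocks with error
$m\epsilon$. The rate $g(T_BN)-\ln(1+T_EN)$ is then obtained with no key
consumption, and at small $N$ it is positive for any loss. In the same model,
with $T_E=1-T_B$, the forward protocol of Ref.~\cite{lupo} has net rate
$g(T_BN)-2g(T_EN)+g(2T_EN)$. The present rate is larger for every $N$, because
$2g(x)-g(2x)-\ln(1+x)$ vanishes at $x=0$ and has derivative
$2\ln\frac{2x+2}{2x+1}-\frac1{1+x}>0$. At high energy the gain is
$\log_2(e/2)$ bits per mode.

Known plaintext is harmless if Eve learns it after measuring, again by
Eq.~(\ref{sec}). If she knows a fixed substring of $b$ data bits beforehand,
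Eq.~(\ref{oneshot}) applies to each of the $2^b$ subcodes. A further $b$ key
bits then protect the key and the rest of the data. As with all locking
schemes, there is no guarantee against an attacker who stores the light until
more side information arrives \cite{krbm}.

To conclude, Eq.~(\ref{cap}) gives the secrecy capacity of keyed coherent
states against all measurements, for all transmissivities, both under an energy
constraint and on the ring of Ref.~\cite{bcky}. Quantum noise hides a linear
amount of data behind a sublinear key exactly when Bob's signal is at least as
strong as Eve's. The ciphers that attain the capacity use random codebooks and
a joint measurement by Bob, so the result does not certify the original
$\alpha\eta$ modulator and receiver. Explicit codes and practical receivers
that reach these rates remain to be found.

\end{document}
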